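\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\on}{\mathbin{\llcorner}}
\newcommand{\CI}[1]{\textup{(CI$_{#1}$)}}
\newcommand{\SCI}[1]{\textup{(SCI$_{#1}$)}}
\newcommand{\EII}[1]{\textup{(EII$_{#1}$)}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\cov}{cov}

\begin{document}
\title{Morse quasiflats without combings}
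\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Kleiner and Stadler proved that ten definitions of a Morse quasiflat agree in proper spaces which satisfy strong coning inequalities and whose asymptotic cones have Lipschitz combings. We show that nine of them agree without properness and without any assumption on the cones, and that the tenth does not. For the characterization in asymptotic cones and for quasi-isometry invariance, Euclidean isoperimetric inequalities below the dimension of the quasiflat suffice. We also determine which of the definitions agree under ordinary coning inequalities, and we prove that coning inequalities pass to ultralimits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and overview}
In any geodesic space, Morse quasigeodesics can be recognized by their stability, by their divergence, by a contraction property, or by cut points in asymptotic cones \cite{DMS,ACGH}. Huang, Kleiner and Stadler \cite{HKS} extended this picture to $n$-dimensional quasiflats. They identify coning inequalities up to dimension $n-1$ as the counterpart of being geodesic, but their main theorems need more.
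\begin{itemize}
\item \cite[Theorem 1.11]{HKS} compares five conditions formulated in the space $X$. It assumes that $X$ is proper and, for all but two of the conditions, that $X$ satisfies strong coning inequalities.
\item \cite[Theorem 1.12]{HKS} adds five conditions formulated in asymptotic cones. It assumes properness, strong coning inequalities up to dimension $n$, and a Lipschitz combing on every asymptotic cone. In \cite[Section 9]{HKS} the combing is relaxed to a list of filling inequalities for the cones.
\end{itemize}
The purpose of this paper is to remove these assumptions where that is possible, and to give counterexamples where it is not.

\subsection{Relations between the definitions}
We consider three hypotheses on cycles of dimension at most $k$: strong coning inequalities, coning inequalities, and Euclidean isoperimetric inequalities. They satisfy \SCI{k} $\Rightarrow$ \CI{k} $\Rightarrow$ \EII{k}. These hypotheses and the ten conditions below are recalled in Section~\ref{sec_prelim}. Asymptotic cones are always based in the quasiflat.

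\begin{thm}\label{thm_A}
Let $Q$ be an $n$-quasiflat in a complete metric space $X$ satisfying \EII{n-1}. The following are equivalent.
\begin{enumerate}
\item $Q$ is Morse, that is, it has super-Euclidean divergence.
\item $Q$ is $(\mu,b)$-rigid for some $\mu$ and $b$.
\item $Q$ has the asymptotic piece property.
\item $Q$ has the asymptotic weak neck property.
\end{enumerate}
\end{thm}

Quasi-isometries induce bilipschitz maps of asymptotic cones, and these preserve (3). Hence we obtain the following.

\begin{cor}
Every quasi-isometry between complete metric spaces satisfying \EII{n-1} maps Morse $n$-quasiflats to Morse $n$-quasiflats.
\end{cor}

In \cite{HKS} this is proved under the hypotheses of their Theorem 1.12, and under \CI{n-1} when the quasi-isometry and its inverse can be made Lipschitz.

\begin{thm}\label{thm_B}
Let $Q$ be an $n$-quasiflat in a complete metric space $X$. Each of the following is equivalent to $Q$ being Morse, under the stated hypothesis.
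\begin{enumerate}[start=5]
\item The cycle contracting property, if $X$ satisfies \CI{n-1}.
\item The coarse piece property, if $X$ satisfies \CI{n}.
\item The coarse neck property, if $X$ satisfies \CI{n-1} and \SCI{n-2}.
\item The asymptotic neck property, if $X$ satisfies \CI{n-1} and \SCI{n-2}.
\item Asymptotic full support for integral currents, if $X$ satisfies \EII{n}.
\item Asymptotic full support for singular homology, if $X$ satisfies \EII{n} and each asymptotic cone is uniformly locally simply connected.
\end{enumerate}
For $n\le3$ the hypothesis \SCI{n-2} is automatic.
\end{thm}

In particular, (1)--(9) are equivalent under \SCI{n} alone. For $n=2$, a quadratic isoperimetric inequality in a complete geodesic space already makes (1)--(5), (7) and (8) equivalent.

\subsection{Examples}
One might hope that all ten conditions agree under \CI{n-1}. This is false for each of (6)--(10).

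\begin{thm}\label{thm_C}
There are $n$-quasiflats $Q$ in proper geodesic spaces $X$ as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $n\ge1$: $X$ satisfies \SCI{n-1}, $Q$ is Morse, and \textup{(6)} fails.
\item For $n\ge1$: $X$ satisfies \SCI{n-1}, \textup{(9)} and \textup{(10)} hold, and $Q$ is not Morse.
\item For $n\ge4$: $X$ satisfies \CI{n}, $Q$ is Morse, and \textup{(7)} and \textup{(8)} fail.
\item For $n\ge1$: $X$ satisfies \SCI{k} for all $k$, \textup{(10)} holds, and $Q$ is not Morse.
\end{enumerate}
\end{thm}

So coning inequalities suffice for the neck properties exactly when $n\le 3$. Condition (10), which serves as the definition in \cite{HKS2}, is the only one that needs an assumption on the cones. We do not decide whether the coning inequalities in (5) and (6) can be weakened to isoperimetric inequalities. In spaces of finite Nagata dimension the three hypotheses coincide \cite{BWY}.

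\subsection{The role of geometric measure theory}
The main tool for (5)--(8) is a lifting theorem for cycles in ultralimits, Theorem~\ref{thm_lift}. It contains the following statement.

\begin{thm}\label{thm_D}
An ultralimit of complete metric spaces satisfying \CI{k} with a uniform constant satisfies \CI{k}. The same holds for \SCI{k}.
\end{thm}

For $k=1$ this goes back to Wenger \cite{Wnil}; see also the stability theorem for Dehn functions of Ikonen and Wenger \cite{IW}. Stadler \cite{St} lifts currents from ultralimits of $\mathrm{CAT}(0)$ spaces without loss of mass, using Lipschitz extensions and the monotonicity formula. Neither is available here, and we lose a constant factor.

\subsection{Structure of the paper}
Section~\ref{sec_disc} outlines the proofs and Section~\ref{sec_prelim} collects definitions. Section~\ref{sec_lift} proves the lifting theorem. Section~\ref{sec_cone} treats bilipschitz flats, and Section~\ref{sec_main} proves Theorems~\ref{thm_A} and~\ref{thm_B}. The examples are in Section~\ref{sec_ex}.

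\section{Discussion of proofs}\label{sec_disc}
The difficulty in Theorem~\ref{thm_A} is to bring a current from a cone $Z$ back to $X$. To violate super-Euclidean divergence, however, any finite mass bound will do. It is therefore enough to have a chain in a thin neighborhood of $Z$ in $\ell^\infty(Z)$: we discretize it and lift the vertices. This lets us do all cutting and pasting in $\ell^\infty(Z)$, where isoperimetric inequalities are available.

Conditions (5)--(8) ask for fillings of small mass, so there the mass of a lift matters. We cut a filling in $Z$ into finitely many pieces $T_i$ for which $\sum\diam(T_i)\M(\D T_i)$ is bounded by a multiple of its mass. We lift the boundaries $\D T_i$ and cone off the lifts in $X$. The lifts themselves come from the same estimate in one dimension less.

\section{Preliminaries}\label{sec_prelim}

\subsection{Currents and filling inequalities}
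All spaces are complete. We write $B_p(r)$ and $N_r(A)$ for closed balls and neighborhoods, $d_A$ for the distance from $A$, and $\cov(A,r)$ for the least number of $r$-balls covering $A$. Unless stated otherwise, \emph{chains} are integral currents in the sense of \cite{AK}; as there, mass measures are concentrated on $\si$-compact sets. A $0$-cycle has coefficient sum zero. We put $\diam T=\diam\spt T$. For a cycle $S$ in $X$, $\Fill(S)$ and $\Fill_\infty(S)$ are the infimal masses of fillings in $X$ and in $\ell^\infty(X)$. An $(n-1)$-cycle in $\R^n$ has a unique filling. It \emph{winds around} a point outside its support if this filling is nonzero near the point.

A space satisfies \CI{k} if every $i$-cycle $S$ with bounded support, $0\le i\le k$, has a filling $T$ with $\M(T)\le c\diam(S)\M(S)$. It satisfies \SCI{k} if one can also achieve $\diam T\le c\diam S$. It satisfies \EII{k} if it satisfies \CI{0} and $\Fill(S)\le c\,\M(S)^{1+1/i}$ for all $i$-cycles, $1\le i\le k$. The constants $C$, and those hidden in $\lesssim$, depend only on the dimensions, on $c$, and on the constants of the quasiflat. We use the following known facts.
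\begin{enumerate}[label=(F\arabic*)]
\item \CI{k} implies \EII{k}, and Banach spaces satisfy both \cite{W05}.
\item Under \EII{k}, each $k$-cycle $S$ has a \emph{good filling} $T$. This means that $\M(T)\le2\Fill(S)$ and $\|T\|(B_x(r))\gtrsim r^{k+1}$ for $x\in\spt T$ and $r\le d(x,\spt S)$ \cite[Proposition 4.3]{W11}. Hence $T$ lies within $C\M(T)^{1/(k+1)}$ of $\spt S$, and $\cov(\spt T,2r)\le\cov(\spt S,r)+C\M(T)r^{-k-1}$.
\item A $1$-chain $T$ is a sum of $\M(\D T)/2$ arcs and countably many loops, of total length $\M(T)$ \cite{BDP}.
\item In a Banach space, cycles of bounded mass which converge weakly to zero have filling volumes tending to zero \cite[Theorem 1.4]{W07}.
\item On open subsets of Banach spaces, the homology of compactly supported chains is naturally isomorphic to singular homology \cite{Mit}.
\end{enumerate}
Note that \EII{1} implies \SCI{1}. Indeed, write a $1$-cycle $S$ as a sum of loops, cut those longer than $d=\diam S$ into arcs of length about $d$, and join the cut points to a base point. This gives cycles of mass $\lesssim d$ and total mass $\lesssim\M(S)$, and we take their good fillings. This proves the last sentence of Theorem~\ref{thm_B}.

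\subsection{Ultralimits of currents}
Fix a nonprincipal ultrafilter $\omega$. Limits in $j$ are $\omega$-limits, and statements about $j$ are meant for $\omega$-almost all $j$. Chains $T_j$ in spaces $X_j$ form a \emph{tame} sequence if $\M(T_j)+\M(\D T_j)$ is bounded and $\cov(\spt T_j,\cdot)$ is bounded by a finite function independent of $j$.

Suppose first that the diameters are bounded. By Gromov's compactness theorem the supports embed in a common compact space. By \cite[Theorems 5.2 and 8.5]{AK} the $T_j$ have a weak limit $T$ there. It is supported in the ultralimit of the supports, so it is a chain in the ultralimit $X_\omega$ based in the supports. A general tame sequence splits into finitely many such sequences, at mutual distances tending to infinity, and we treat each in its own ultralimit.

Limits commute with sums, boundaries and uniformly Lipschitz maps, and they do not increase mass. Good fillings of tame cycles are tame if their masses are bounded. Since $\ell^\infty$ is injective, (F4) gives
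\begin{equation}\label{eq_inf}
\lim\Fill_\infty(S_j)=\Fill_\infty(S)\le\Fill(S)
\end{equation}
for tame cycles $S_j$ of bounded diameter with limit $S$. Finally, let $f_j$ be $1$-Lipschitz with limit $f$. Then every interval contains levels $t_j\to t$ such that $T_j\on\{f_j>t_j\}$ is tame with limit $T\on\{f>t\}$. To see this, apply the coarea inequality in a compact set of levels which are not charged by $\lim\|T_j\|$.

\subsection{Quasiflats}
Let $Q$ be the image of an $(L,A)$-quasi-isometric embedding $\Phi:\R^n\to X$, where $A>0$ and $X$ satisfies \EII{n-1}. The map $\Phi$ is bilipschitz on $\Lambda=2LA\,\Z^n$. Let $\pi:\ell^\infty(X)\to\R^n$ be a Lipschitz extension of $(\Phi|_\Lambda)^{-1}$. Taking good fillings skeleton by skeleton, we extend $\Phi|_\Lambda$ to a chain map $\iota$ on the cubical chains of $\Lambda$. As in \cite[Proposition 5.2]{HKS}, induction on dimension gives a constant $a$ such that $\M(\iota P)\lesssim\M(P)$ and $\spt\iota P\subset N_a(\Phi(\spt P))$, and such that for cubical $n$-chains $\nu$
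\begin{equation}\label{eq_iota}
\spt(\pi_\#\iota\nu-\nu)\subset N_a(\spt\D\nu),\qquad \M(\pi_\#\iota\nu-\nu)\lesssim\M(\D\nu).
\end{equation}
Any larger $a$ would do below. Suppose that $X$ and $\R^n$ are rescaled by factors tending to zero, and that $\M(\nu_j)$, $\M(\D\nu_j)$ and $\diam\nu_j$ are then bounded. By (F2) the sequence $\iota\nu_j$ is tame. By \eqref{eq_iota} its limit is the copy of $\lim\nu_j$ in $Q_\omega$.

\subsection{Definitions of Morse quasiflats}
The following notions are those of \cite[Sections 6, 8 and 9]{HKS}. Minimizers need not exist when $X$ is not proper, so we use almost minimizers in two places. The proofs apply equally to minimizers when these exist.

Call an $(n-1)$-cycle $\si$ \emph{$(b,\rho,R)$-admissible} if $\M(\si)\le bR^{n-1}$ and, for some $p\in Q$, it has a filling of mass at most $bR^n$ in $B_p(bR)\setminus N_{\rho R}(Q)$.

\begin{definition}[Conditions in the space]\mbox{}
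\begin{itemize}[leftmargin=*]
\item \emph{Super-Euclidean divergence.} For each $D>1$ there is a function $\de_D(r)\to\infty$ as follows. Let $\varphi$ be a cubical cycle in $B_x(Dr)\setminus B_x(r/D)$ which winds around $x$, with $\M(\varphi)\le Dr^{n-1}$. Then every compactly supported filling of $\iota\varphi$ in $B_{\Phi(x)}(2LDr)\setminus B_{\Phi(x)}(r/2LD)$ has mass at least $\de_D(r)r^n$.
\item \emph{$(\mu,b)$-rigidity.} For each $M$ there is a sublinear function $\mu_M$ as follows. Let $\nu$ be a cubical $n$-chain in $B_x(r)$ with $\M(\D\nu)\le Mr^{n-1}$. Let $\tau$ be a compactly supported filling of $\iota\D\nu$ in $B_{\Phi(x)}(Mr)$ with $\M(\tau)\le Mr^n$. Then $d(\Phi(y),\spt\tau)\le\mu_M(r)$ for all $y\in\spt\nu\setminus N_b(\spt\D\nu)$.
\item \emph{Cycle contracting property.} For all $b,\rho,\eps>0$ the following holds for large $R$. Let $\si$ be $(b,\rho,R)$-admissible, and let $m$ be the infimal mass of a homology from $\si$ to a cycle in $N_a(Q)$. If $\spt(\D\alpha-\si)\subset N_{2a}(Q)$ and $\M(\alpha)\le(1+1/R)m$, then $\Fill(\D\alpha-\si)\le\eps R\,\M(\si)$.
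\item \emph{Coarse piece property.} For all $b,\eps>0$ the following holds for large $R$. Let $T$ and $T'$ be compactly supported $n$-chains of mass at most $bR^n$ with $\D T=\D T'$, $\spt T'\subset N_a(Q)$ and $\spt T\subset B_p(bR)$ for some $p\in Q$. Then $T=U+V$ with $\|T\|=\|U\|+\|V\|$ and $\Fill(\D V)\le\eps R^n$. Moreover $\Fill(U+W-T')\le\eps R^{n+1}$ for each filling $W$ of $\D V$ of mass at most $2\Fill(\D V)$.
\item \emph{Coarse neck property.} There is $C_0$ such that, for all $b,\rho>0$ and all large $R$, each $(b,\rho,R)$-admissible $\si$ in $N_{2\rho R}(Q)$ has $\Fill(\si)\le C_0\rho R\,\M(\si)$.
\end{itemize}
\end{definition}

\begin{definition}[Conditions on a bilipschitz $n$-flat $F\subset Z$]\mbox{}
\begin{itemize}[leftmargin=*]
\item \emph{Piece property.} If $\tau$ is an $n$-chain with boundary in $F$, then $\tau\on F$ is the filling of $\D\tau$ in $F$.
\item \emph{Weak neck property.} For every such $\tau$, $\liminf_{t\to0}\Fill(\langle\tau,d_F,t\rangle)=0$.
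\item \emph{Neck property.} There is $C_0$ such that $\Fill(\si)\le C_0\rho\,\M(\si)$ for every $\rho>0$ and every $(n-1)$-cycle $\si$ in $N_\rho(F)$ which has a filling supported in $Z\setminus F$.
\item \emph{Full support} for a homology theory. The map $H_n(F,F\setminus\{q\})\to H_n(Z,Z\setminus\{q\})$ is injective for all $q\in F$.
\end{itemize}
The quasiflat $Q$ has the \emph{asymptotic} version of one of these properties if $Q_\omega$ has it in every asymptotic cone.
\end{definition}

A space is \emph{uniformly $LC^k$} if for each $\eps>0$ there is $\de>0$ such that maps of $S^i$, $i\le k$, with image of diameter at most $\de$ extend to the ball with image of diameter at most $\eps$. Uniformly locally simply connected means uniformly $LC^1$. A Lipschitz combing implies this.

\section{Lifting cycles from ultralimits}\label{sec_lift}

\subsection{Approximation and decomposition}
The first lemma is a weighted variant of \cite[Proposition 4.2]{HKS}. This use of Ekeland's principle goes back to \cite{AK}.

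\begin{lem}\label{lem_reg}
Let $X$ satisfy \EII{k-1}, $k\ge1$, and let $M,\eps>0$. There is $N=N(M,\eps,k,c)$ as follows. For each $k$-chain $T$ with $\M(T)\le M$ there is a chain $T'$ in $N_\eps(\spt T)$ with $\D T'=\D T$, $\M(T')\le\M(T)$ and
\[\cov(\spt T',2r)\le\cov(\spt\D T,r)+Nr^{-k}\qquad(r\le1).\]
If $X$ satisfies \EII{k}, we can also achieve $\Fill(T-T')\le\eps$.
\end{lem}

\begin{proof}
Put $\lambda=0$ in the first case and $\lambda=M/\eps$ in the second. For $K\ge1$ let $\mu(U)=\|U\|(\spt T)+K\|U\|(X\setminus\spt T)$. The fillings of $\D T$ form a complete space for the metric $\mu$. Apply Ekeland's principle to $\Theta(U)=\mu(U)+\lambda\Fill(T-U)$, omitting the last term if $\lambda=0$. We get $T'$ with $\Theta(T')\le\M(T)$ and $\Theta(T')\le\Theta(U)+\frac12\mu(T'-U)$ for all fillings $U$.

Let $x\in\spt T'$, let $B=B_x(r)$ miss $\spt\D T$, and put $f(r)=\|T'\|(B)$. Take $U=T'-T'\on B+V$, where $V$ fills $\D(T'\on B)$ and $\M(V)\le f(r)$. This gives
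\[\tfrac12\mu(T'\on B)\le\tfrac32K\M(V)+\lambda c(2f(r))^{1+1/k}.\]
So $\mu(T'\on B)\le6K\Fill(\D(T'\on B))$ as long as $f(r)\le f_0$, where $f_0>0$ is independent of $K$. For $k\ge2$ we get $f\lesssim K(f')^{k/(k-1)}$ almost everywhere, and the factor $K$ cancels if $B$ misses $\spt T$. For $k=1$ the slice is nonzero, so $f'\ge1$. Thus $f(r)\ge\min\{f_0,\theta_Kr^k\}$ for some $\theta_K>0$, which gives the covering bound. If $B$ misses $\spt T$, then $f(r)\ge\min\{f_0,\theta_1r^k\}$, while $f(r)\le M/K$. For large $K$ this forces $r<\eps$.
\end{proof}

For $0$-cycles we simply take $T'=T$. The next lemma is a uniform form of (F4). For proper spaces a result of this kind is due to Goldhirsch and Lang \cite[Section 4]{GL}.

\begin{lem}\label{lem_flat}
For $M,\eps>0$ there is $\de=\de(M,\eps,k,c)>0$ as follows. If $X$ satisfies \CI{k} and $S$ is a $k$-cycle with $\M(S)\le M$ and $\Fill_\infty(S)<\de$, then $\Fill(S)\le\eps$.
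\end{lem}

\begin{proof}
For $k=0$ use (F3). Let $k\ge1$, let $V$ be a filling in $\ell^\infty(X)$ with $\M(V)<\de$, and fix a small $s>0$. Lemma~\ref{lem_reg} gives $S-S'=\D U$ with $\M(U)\le s^2$, where $\spt S'$ is covered by $m=m(s,M)$ balls $B_{x_i}(s)$. Put $A=N_t(\spt S')$, $A_i=(A\cap B_{x_i}(t_i))\setminus\bigcup_{l<i}A_l$ and $S_i=S\on A_i$. By the coarea inequality we can successively choose $t\in(0,s)$ and $t_i\in(2s,3s)$ so that
\[\M(\langle U,d_{\spt S'},t\rangle)\lesssim s,\qquad\M(\D S_i)\le M',\qquad\M(S_i-\D(V\on A_i))\le M'\de,\]
with $M'$ independent of $\de$. In particular $\Fill_\infty(\D S_i)\le M'\de$. If $\de$ is small, induction shows that a good filling $W_i$ of $\D S_i$ in $X$ has mass at most $s^k/m$. The cycles $S_i-W_i$ have diameter $\lesssim s$. The cycle $S-\sum(S_i-W_i)-\D(U\on(X\setminus A))$ has mass $\lesssim s$. Hence $\Fill(S)\lesssim s(M+1)$.
\end{proof}

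The third lemma uses a greedy choice of balls, in the spirit of the proofs of the isoperimetric inequality by Gromov and Wenger \cite{W05}.

\begin{lem}\label{lem_dec}
Let $T$ be a $k$-chain, $k\ge1$, with $\cov(\spt T,r)\le Nr^{-k}$ for all $r\le1$. Then $T$ is a finite sum of chains $T_i$ with $\sum\diam(T_i)\M(\D T_i)\lesssim\M(T)$. The constant depends only on $k$.
\end{lem}

\begin{proof}
Assume $T\neq0$. Choose $s\le1$ with $s\M(\D T)\le\M(T)$, and $\eta$ with $\eta s^{k+1}>\M(T)$. We consider radii of the form $2^{-l}s$, $l\ge0$, and remove pieces from $T$ one at a time. Given the remainder $T'$, let $r_i$ be the largest radius such that $\|T'\|(B_x(r_i))\ge\eta r_i^{k+1}$ for some $x$. By maximality and the coarea inequality, there is $t\in(r_i,2r_i)$ for which the slice $\si_i=\langle T',d_x,t\rangle$ satisfies
\begin{equation}\label{eq_slice}
r_i\M(\si_i)\le\eta(2r_i)^{k+1}.
\end{equation}
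Remove $T_i=T'\on B_x(t)$. Then $r_i\M(\si_i)\lesssim\M(T_i)$.

After finitely many steps no radius larger than a given $r_*$ qualifies. Remove what is left by using at most $Nr_*^{-k}$ further balls, with $r_i=r_*$. We can still achieve \eqref{eq_slice}, so these balls contribute $\lesssim N\eta r_*$ to $\sum r_i\M(\si_i)$. This is at most $\M(T)$ if $r_*$ is small. Each $\D T_i$ consists of $\si_i$ and of restrictions of $\D T$ and of earlier slices. The restrictions are to disjoint sets, and the $r_i$ do not increase. Therefore $\sum r_i\M(\D T_i)\le s\M(\D T)+2\sum r_i\M(\si_i)\lesssim\M(T)$.
\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{thm_lift}
Let the spaces $X_j$ satisfy \CI{k} with a uniform constant, and let $X_\omega$ be an ultralimit.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\eps>0$, every $k$-cycle $S$ in $X_\omega$ with bounded support has an \emph{$\eps$-lift}. This is a tame sequence of cycles $S_j$ with $\lim\M(S_j)\lesssim\M(S)$ and $\Fill(S-\lim S_j)\le\eps$, whose supports converge to a subset of $N_\eps(\spt S)$.
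\item $X_\omega$ satisfies \CI{k}. It satisfies \SCI{k} if the $X_j$ do so uniformly.
\item If tame $k$-cycles $S_j$ have limit $S$ in $X_\omega$, then $\lim\Fill(S_j)\lesssim\Fill(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $k=0$, (a) and (b) follow by lifting points and taking limits of good fillings. We alternate between two steps.

\emph{Step 1: \textup{(a)} and \textup{(b)} imply \textup{(c)}.} Lemma~\ref{lem_reg} changes $\Fill(S_j)$ and $\Fill(S)$ arbitrarily little, so we may assume $\cov(\spt S,r)\le Nr^{-k}$ for $r\le1$. By (b), $S$ has a good filling $T$. By (F2), Lemma~\ref{lem_dec} applies and gives $T=T_1+\dots+T_m$. Let $R_{i,j}$ be a $\de$-lift of $\D T_i$. For small $\de$, the coning inequality in $X_j$ gives
\[\lim\sum_i\Fill(R_{i,j})\lesssim\sum_i\diam(T_i)\M(\D T_i)\lesssim\Fill(S).\]
The cycles $S_j-\sum_iR_{i,j}$ have mass bounded independently of $\de$, and their limit has filling volume at most $m\de$. By \eqref{eq_inf} and Lemma~\ref{lem_flat}, the limit of their filling volumes tends to zero with $\de$.

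\emph{Step 2: the theorem in dimension $k-1$ implies \textup{(a)} and \textup{(b)} in dimension $k$.} Fix a small $s>0$. The measure $\|S\|$ is tight and has no atoms. By cutting along finitely many spheres we write $S=S^0+\dots+S^m$ without cancellation of mass, where $\M(S^i)\le s^k$ for all $i$ and $\diam S^i\le s$ for $i\ge1$. Put $\de=s^k/(m+1)$.

Let $R^i_j$ be a $\de$-lift of $\D S^i$. Let $G^i_j$ and $E_j$ be good fillings of $R^i_j$ and of $\sum_iR^i_j$, with limits $G^i$ and $E$. By (c) in dimension $k-1$,
\[\lim\M(G^i_j)\lesssim\M(S^i)+\de,\qquad\lim\M(E_j)\lesssim s^k.\]
Put $S_j=\sum_iG^i_j-E_j$ and $S'=\lim S_j$. For small $s$ these cycles have the mass and support bounds in (a). If $V^i$ is a good filling of $\D(S^i-G^i)$, then $\M(V^i)\le2\de$ and
\[S-S'=\sum_{i=0}^m(S^i-G^i-V^i)+\Big(E+\sum_{i=0}^mV^i\Big).\]
All terms are cycles in $N_{Cs}(\spt S)$. Those with $i\ge1$ have diameter $\lesssim s$ and total mass $\lesssim\M(S)$. The other two have mass $\lesssim s^k$. Put $w(\cdot)=\diam(\cdot)\M(\cdot)$. Thus $S-S'$ is a finite sum of cycles $Y_l$, and $\sum w(Y_l)\to0$ as $s\to0$.

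A limit of good fillings of $S_j$ fills $S'$ with mass $\lesssim w(S)$. Choose $s$ with $\sum w(Y_l)\le w(S)/2$, apply the same construction to each $Y_l$, and iterate. The fillings obtained have total mass $\lesssim w(S)$. The remainders tend weakly to zero, since $\Fill_\infty\lesssim w$. So the sum of the fillings is a filling of $S$. This proves \CI{k}. It follows that $\Fill(S-S')\lesssim\sum w(Y_l)$, which completes (a).

Under \SCI{k}, fill $S_j$ by the strong coning inequality and make the fillings tame by Lemma~\ref{lem_reg}. We can keep all cycles of the iteration in $N_{\diam S}(\spt S)$. Then the final filling has diameter $\lesssim\diam S$.
\end{proof}

\section{Conditions in asymptotic cones}\label{sec_cone}
Let $F$ be a bilipschitz $n$-flat in a complete space $Z$. Put $E=\ell^\infty(Z)$ and let $\pi:E\to F\cong\R^n$ be a Lipschitz retraction. Note that $d(e,\pi(e))\lesssim d_F(e)$. If $\tau$ is an $n$-chain with boundary in $F$, then $\pi_\#\tau$ is the filling of $\D\tau$ in $F$. So the piece property says that $\pi_\#(\tau\on(Z\setminus F))=0$ for all such $\tau$.

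\subsection{Pieces and necks}
The first lemma is essentially in \cite[Section 6.1]{HKS}, except that no hypothesis on $Z$ is needed.

\begin{lem}\label{lem_easy}
The piece property and the weak neck property are equivalent. They follow from the neck property, and they imply full support for integral currents.
\end{lem}

\begin{proof}
Let $\tau$ have boundary in $F$ and put $\si_t=\D(\tau\on\{d_F>t\})$. Under the piece property, $-\tau\on\{0<d_F\le t\}$ fills $\si_t$, and its mass tends to zero. Conversely $\M(\pi_\#(\tau\on\{d_F>t\}))\lesssim\Fill(\si_t)$, so the weak neck property gives the piece property. The coarea inequality gives $\liminf_{t\to0}t\M(\si_t)=0$, so the neck property implies the weak one. Finally, under the piece property a cycle in $F$ which winds around $q$ has no filling that misses $q$.
\end{proof}

\begin{lem}\label{lem_neck}
If $Z$ satisfies \CI{n-1} and \SCI{n-2}, then the piece property implies the neck property, with $C_0\lesssim1$.
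\end{lem}

\begin{proof}
Let $S$ be a $k$-cycle in $N_\rho(F)$ with $\pi_\#S=0$, where $k\le n-1$. We claim that $S$ is a sum of cycles in $N_{C\rho}(\spt S)$ which have diameter $\lesssim\rho$ and total mass $\lesssim\M(S)$. For $k=0$, pair up points with the same projection.

For $k\ge1$, slice $S$ by the first coordinate of $\pi$ at levels $t_l\in(l\rho,(l+1)\rho)$, $l\in\Z$, so that the slices $\si_l$ have total mass $\lesssim\M(S)/\rho$. They satisfy $\pi_\#\si_l=0$. By induction and \SCI{k-1}, $\si_l$ has a filling $V_l$ in $N_{C\rho}(\spt\si_l)$ of mass $\lesssim\rho\M(\si_l)$. So is $V_l-\pi_\#V_l$, and it projects to zero. Capping off with these chains writes $S$ as a sum of cycles which project to zero and lie over slabs of width $\lesssim\rho$. Repeating this for the other coordinates proves the claim.

Now let $\si=\D\tau$ lie in $N_\rho(F)$, with $\spt\tau\cap F=\emptyset$. By the claim and \CI{n-1}, $\si-\pi_\#\si$ has a filling $H$ of mass $\lesssim\rho\M(\si)$. The chain $H-\tau$ has boundary $-\pi_\#\si$. By the piece property $H\on F$ has the same boundary. Hence $H\on(Z\setminus F)$ fills $\si$.
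\end{proof}

\subsection{Robust flats}

\begin{definition}
We call $F$ \emph{robust} if there is $C_1$ such that the following holds for all $q\in F$ and $\de>0$. Put $O(q,\de)=\{e\in E: d(e,Z)<\de,\ d(e,q)>C_1\de\}$. Then no cycle in $F\cap O(q,\de)$ which winds around $q$ is null-homologous in $O(q,\de)$.
\end{definition}

By (F5) we may use singular chains or compactly supported currents here. In particular, a robust flat has full support for singular homology.

\begin{prop}\label{prop_robust}
Let $F$ be robust and let $\mu$ be a finite Borel measure on $Z$ with $\mu(F)=0$. Let $\tau_m$ be $n$-chains with $\|\tau_m\|\le\mu$ and $\spt\D\tau_m\subset N_{t_m}(F)$, where $t_m\to0$. Suppose that $\tau_m$ converges in mass to a current $T$. Then $\pi_\#T=0$. If also $\liminf t_m\M(\D\tau_m)=0$, then $\D T=0$.

In particular, taking $\tau_m=\tau\on\{d_F>t_m\}$ shows that $F$ has the piece property.
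\end{prop}

\begin{proof}
Fix a small $\beta>0$, depending on $C_1$. We claim that the following holds for all sufficiently small $\eta$. If $q\in F$, $\spt\D\tau\subset N_{\beta r}(F)$ and $\|\tau\|(B_q(r))\le\eta r^n$, then
\begin{equation}\label{eq_local}
\|\pi_\#\tau\|(B)\lesssim\eta r^n,
\end{equation}
where $B\subset F\cong\R^n$ is the Euclidean ball of radius $\beta r$ about $q$.

Rescale so that $r=1$. Choose $s\in(\frac12,1)$ such that $\xi=\langle\tau,d_q,s\rangle$ has mass at most $2\eta$. Its boundary lies in $N_\beta(F)$. So we can choose $t\in(\beta,2\beta)$ such that $\xi'=\xi\on\{d_F>t\}$ has $\M(\D\xi')\le2\eta/\beta$. For $n=1$ the first bound forces $\xi=0$, and for $n=2$ the second forces $\D\xi'=0$. In $E$, let $\zeta$ be a good filling of $\D\xi'$ and let $W$ be a good filling of $\xi'-\zeta$. For small $\eta$, both have mass at most $\eta$ and lie in $N_\beta(\spt\xi')$, and $\zeta$ lies in $N_{3\beta}(F)$.

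The chain $\tau'=\tau\on\{d_q>s\}+W$ lies in $N_\beta(Z)\setminus B_q(\frac13)$ and has boundary in $N_{3\beta}(F)$. Apply Lemma~\ref{lem_reg} in $E$ to $\D\tau'$, add a good filling of the difference, and apply the lemma to the resulting chain. This makes $\tau'$ compactly supported. It enlarges the supports and changes $\pi_\#\tau'$ as little as we wish.

Now add the straight-line homotopy from $\D\tau'$ to $\pi_\#\D\tau'$. If $\beta$ is small, the result is a chain in $O(q,C\beta)$ with boundary in $F$, and the projection of the homotopy misses $B$. By robustness $\pi_\#\tau'$ vanishes on $B$. This proves \eqref{eq_local}.

Since $\mu(F)=0$, we have $\mu(B_q(r))=o(r^n)$ at almost every $q\in F$ \cite[2.10.19]{Fed}. Apply \eqref{eq_local} to $\tau_m$, let $m\to\infty$, and then let $r\to0$. We see that $\pi_\#T$ has density zero almost everywhere, so it vanishes. Finally $\Fill_\infty(\D\tau_m)\lesssim t_m\M(\D\tau_m)+\M(\pi_\#\tau_m)$ by the straight-line homotopy. This gives the assertion about $\D T$.
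\end{proof}

\section{Asymptotic conditions and the main theorems}\label{sec_main}
In this section $X$ satisfies \EII{n-1}. We write $F\subset Z$ for $Q_\omega\subset X_\omega$.

\subsection{Divergence and the piece property}
A \emph{bypass} consists of scales $r_j\to\infty$, points $x_j\in\R^n$, cubical $n$-chains $\nu_j$ and fillings $\tau_j$ of $\iota\D\nu_j$, such that after rescaling $X$ and $\R^n$ by $1/r_j$:
\begin{itemize}
\item $\M(\tau_j)$ and $\M(\D\nu_j)$ are bounded;
\item $\nu_j$ and $\tau_j$ lie within bounded distance of $x_j$ and $p_j=\Phi(x_j)$, respectively;
\item $\lim d(p_j,\spt\tau_j)>0$ and $x_j\in\spt\pi_\#\tau_j$.
\end{itemize}
If (1) or (2) fails, then there is a bypass. This follows from the definitions and \eqref{eq_iota}, since $\pi_\#\tau_j=\pi_\#\iota\nu_j$. For (2), take $b=a$ and let $x_j$ be the offending point $y$.

By Lemma~\ref{lem_reg} we may assume that a bypass is tame. There is $\de_0>0$ such that, with $B_j=B_{x_j}(\de_0)$,
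\begin{equation}\label{eq_by}
\pi(\spt\tau_j\cap N_{\de_0}(Q))\cap B_j=\emptyset,\qquad \pi_\#\tau_j\text{ has constant nonzero multiplicity on }B_j.
\end{equation}
So the limit $\tau$ misses $p=\lim p_j$, while $\D\tau$ lies in $F$ and winds around $p$.

\begin{proof}[Proof of Theorem~\ref{thm_A}]
The limit of a bypass violates the piece property, so (3) implies (1) and (2). By Lemma~\ref{lem_easy} and Proposition~\ref{prop_robust}, it remains to show that each of (1) and (2) makes $F$ robust in every cone.

Consider the chain complex of ordered tuples of points of $X$. Successive good fillings define a chain map $\kappa$ from its $n$-skeleton to compactly supported chains. For a $k$-simplex $s$ we have $\M(\kappa s)\lesssim(\diam s)^k$ and $\spt\kappa s\subset N_{C\diam s}(s)$. On simplices with all vertices in $\Phi(\Lambda)$ we may prescribe $\kappa=\iota\kappa_0$. Here $\kappa_0$ is a chain map which takes a simplex to a cubical chain in the smallest box containing its vertices, with the same mass bound.

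Let $C_1$ be large, and suppose that a cycle in $F$ which winds around $q$ bounds a singular chain in $O(q,\de)$. Subdivide this chain and move its vertices into $Z$. We get a finite simplicial $n$-chain $z$ of mesh less than $3\de$, with vertices outside $B_q((C_1-1)\de)$. The vertices of $\D z$ lie in $F$, and the affine cycle which they span winds around $q$.

Write $q=\lim\Phi(x_j)$. Lift the vertices to $X$, taking those of $\D z$ to $\Phi(\Lambda)$, and call the resulting chains $z_j$. If $C_1$ is large enough, the cubical cycle $\varphi_j=\kappa_0\D z_j$ misses $B_{x_j}(\de r_j)$ and winds around $x_j$, and the filling $\kappa z_j$ of $\iota\varphi_j$ misses $B_{\Phi(x_j)}(\de r_j)$. They lie within distance $O(r_j)$ of these points and have masses $O(r_j^{n-1})$ and $O(r_j^n)$. This contradicts both (1) and (2).
\end{proof}

\subsection{Full support}

\begin{proof}[Proof of Theorem~\ref{thm_B} for \textup{(9)} and \textup{(10)}]
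We have just seen that a Morse quasiflat is robust in every cone. So it satisfies (9) and (10). Conversely, let $X$ satisfy \EII{n} and let $\tau$ be the limit of a bypass. Good fillings of $\tau_j-\iota\nu_j$ converge to a filling of $\tau-\pi_\#\tau$. Hence the nonzero class of $\pi_\#\tau$ in $H_n(F,F\setminus\{p\})$ dies in $Z$, and (9) fails.

For (10) we need two observations.
\begin{enumerate}[label=(\roman*)]
\item A singular $k$-cycle in an $r$-ball of $Z$, $k\le n$, bounds in every $\de$-neighborhood in $E$ of the concentric $Cr$-ball of $Z$.
\item Let $Z$ be uniformly $LC^{k-1}$ and let $\eps>0$. If $\de$ is small, each map from a finite $k$-complex to $N_\de(Z)\subset E$ is $\eps$-close to a map into $Z$. It need not be changed on a subcomplex which already maps into $Z$.
\end{enumerate}
For (i), limits of successive good fillings define a chain map $\kappa$ for $Z$ up to dimension $n+1$, with the support bound above. The given cycle is homologous in its own $\de$-neighborhood to $\kappa z$, where $z$ comes from a fine subdivision. Now $\kappa z$ bounds the image under $\kappa$ of a simplicial cone on $z$, and (F5) applies. For (ii), subdivide, move the vertices into $Z$, and extend over the skeleta.

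Suppose that $Z$ is uniformly $LC^1$. We show that it is uniformly $LC^n$, by the local Hurewicz argument (compare \cite{Fer}). Assume that $Z$ is uniformly $LC^{k-1}$, where $2\le k\le n$. Let $f:S^k\to Z$ have small image, and let $\eta>0$. By (i), $f$ extends to a map into a thin neighborhood of a small ball, defined on a finite complex $K$ in which $S^k$ is null-homologous. After subdividing and using (ii), we may assume that $K^{(k)}$ maps into $Z$, and that the boundaries of the $(k+1)$-simplices have images of diameter less than $\eta$.

Extend the map, with small image in $Z$, to $K^{(k)}\cup\mathrm{Cone}(K^{(k-1)})$. This complex is $(k-1)$-connected. By the Hurewicz theorem, $S^k$ is homotopic in it to a sum of boundaries of simplices. Thus $f$ extends to a ball with finitely many holes. The image is small independently of $\eta$, and the boundaries of the holes have images of diameter less than $\eta$. Repeat this in the holes, with $\eta$ decreasing so fast that the diameter bounds are summable. Since $Z$ is complete, we obtain a continuous extension of $f$ with small image.

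By (i) and (ii), the singular group $H_n(Z)$ now vanishes. The cycle $\D\tau$ is homologous in $F\setminus\{p\}$ to a nonzero multiple of a sphere around $p$. By (F5) and (ii), this multiple bounds a singular chain in $Z\setminus\{p\}$. Together these facts show that (10) fails at $p$.
\end{proof}

\subsection{Necks in the space}
In the next proposition there is no bound on the mass of $\D T$ or on the diameter of $T$.

\begin{prop}\label{prop_thin}
Let $X$ satisfy \CI{n-1} and let $Q$ be Morse. For all $b,\eps>0$ the following holds for large $R$. If $T$ is an $n$-chain with $\M(T)\le bR^n$ and $\spt\D T\subset N_{2a}(Q)$, then there is $t\in(2a,\eps R)$ such that $T\on\{d_Q>t\}$ is integral and its boundary has filling volume at most $\eps R^n$.
\end{prop}

\begin{proof}
Take counterexamples $T_j$ with $R_j\to\infty$, and rescale by $1/R_j$. For $m\ge1$, use the coarea inequality to choose $t_{m,j}\in(2^{-m-1},2^{-m})$ such that the cycles $\si_{m,j}=\D(T_j\on\{d_Q>t_{m,j}\})$ satisfy
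\[\sum_m2^{-m}\lim\M(\si_{m,j})\le2b.\]
By Lemma~\ref{lem_reg} and (F2), there are chains $G_{m,j}$ of mass at most $2^{-m}$, within $2^{-m-2}$ of $\spt\si_{m,j}$, such that $\tau_{m,j}=T_j\on\{d_Q>t_{m,j}\}+G_{m,j}$ has tame boundary of mass at most $\M(\si_{m,j})$. Put $\tau_{0,j}=0$. For each $m$, use Lemma~\ref{lem_reg} to replace $\tau_{m,j}-\tau_{m-1,j}$ by a tame sequence in $\{d_Q\ge2^{-m-3}\}$ with the same boundary and no larger mass. Let $A_m$ be its limit. Then $\sum\M(A_m)\le b+2$.

The $A_m$ live in countably many ultralimits. In those at infinite distance from $Q$ they are cycles. Each of the others is an asymptotic cone in which $F$ is robust. There we apply Proposition~\ref{prop_robust} to $\mu=\sum\|A_l\|$ and $\tau_m=\sum_{l\le m}A_l$. It follows that $\sum_lA_l$ is a cycle. So $-\sum_{l>m}A_l$ fills $\lim\D\tau_{m,j}$. By Theorem~\ref{thm_lift}(c),
\[\lim\Fill(\si_{m,j})\lesssim2^{-m}+\sum_{l>m}\M(A_l).\]
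For large $m$ this contradicts the choice of $T_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B} for \textup{(5)--(8)}]
Under the hypothesis of (8), all cones satisfy \CI{n-1} and \SCI{n-2} by Theorem~\ref{thm_lift}. So (8) is equivalent to (3) by Lemmas~\ref{lem_easy} and~\ref{lem_neck}.

Next suppose that $Q$ is Morse. We rescale so that $R=1$, and we let $\eta>0$ be small.

\emph{Proof of \textup{(5)}.} Since $m\le\Fill(\si)$, we have $\Fill(\D\alpha-\si)\le3\Fill(\si)$. By the isoperimetric inequality we may therefore assume that $\M(\si)$ is bounded below; for $n=1$ this is automatic. Let $\tau$ be the filling of $\si$ given by admissibility. Apply Proposition~\ref{prop_thin} to $\alpha-\tau$. It gives $t<\rho$ such that the slice of $\alpha$ at level $t$ has filling volume at most $\eta$. Then
\[m\le\Fill(\si)\le\|\alpha\|(\{d_Q>t\})+\eta.\]
At large scales $\M(\alpha)\le m+\eta$, so $\|\alpha\|(\{d_Q\le t\})\le2\eta$. Hence $\Fill(\D\alpha-\si)\le3\eta$.

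\emph{Proof of \textup{(6)}.} Proposition~\ref{prop_thin} gives $V=T\on\{d_Q>t\}$ with $t<\eta$ and $\Fill(\D V)\le\eta$. Changing $W$ adds an $n$-cycle of mass at most $4\eta$, so we may take a good filling. The cycle $Y=U+W-T'$ then has bounded mass and lies within $C\eta^{1/n}$ of $Q$. Let $\bar\Phi:\R^n\to\ell^\infty(X)$ be a Lipschitz extension of $\Phi|_\Lambda$. Since $\pi_\#Y=0$, the straight-line homotopy to $\bar\Phi\pi$ gives $\Fill_\infty(Y)\lesssim\eta^{1/n}\M(Y)$. Now apply Lemma~\ref{lem_flat}.

\emph{Proof of \textup{(7)}.} Suppose that $\si_j=\D\tau_j$ violate the inequality at scales tending to infinity, for fixed $b$, $\rho$ and $C_0$. As before, $\lim\M(\si_j)>0$. Make $\si_j$ tame by Lemma~\ref{lem_reg}, with error $\eta$. Correct $\tau_j$ by a good filling and make it tame as well. The limit is a chain which misses $F$ and has boundary in $N_{3\rho}(F)$. Lemma~\ref{lem_neck} and Theorem~\ref{thm_lift}(c) give $\lim\Fill(\si_j)\lesssim\rho\lim\M(\si_j)+\eta$. Hence $C_0\lesssim1$.

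Conversely, suppose that $Q$ is not Morse, and take a tame bypass. For $\rho<\de_0/2$ and $t_j\in(\rho,2\rho)$ put $\si_j=\D(\tau_j\on\{d_Q>t_j\})$. These cycles are admissible if their masses are bounded. By \eqref{eq_by}, the projection of any filling of $\si_j$ covers $B_j$. So, independently of $\rho$,
\begin{equation}\label{eq_fat}
\Fill(\si_j)\gtrsim\de_0^n.
\end{equation}

\emph{Condition \textup{(7)} fails.} By the pigeonhole principle there is $\rho$ such that $\lim\|\tau_j\|(\{\rho<d_Q<2\rho\})<\eta$. We can then choose $t_j$ with $\rho\M(\si_j)\le\eta$. Condition (7) would give $\Fill(\si_j)\le C_0\eta$, contradicting \eqref{eq_fat}.

\emph{Condition \textup{(5)} fails.} Choose $\rho$ with $\|\tau\|(\{0<d_F\le2\rho\})\le\eta$. Choose $t_j\to t$ so that $\si_j$ is tame with limit
\[\si=\D(\tau\on\{d_F>t\})=\D(\pi_\#\tau-\tau\on F)-\D(\tau\on\{0<d_F\le t\}).\]
Approximate $\pi_\#\tau-\tau\on F$ within $\eta$ in mass by a finite integral combination $\nu'$ of boxes. Then $\Fill(\si-\D\nu')\le2\eta$, and $\nu'$ is the limit of a tame sequence $\iota\nu'_j$. By Theorem~\ref{thm_lift}(c), $\lim\Fill(\si_j-\iota\D\nu'_j)\lesssim\eta$. So the infimum $m$ for $\si_j$ is $\lesssim\eta$. Condition (5) would give $\lim\Fill(\si_j)\lesssim\eta$, contradicting \eqref{eq_fat}.

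\emph{Condition \textup{(6)} fails.} Take $T=\tau_j$ and $T'=\iota\nu_j$. The Lipschitz function
\[f=(\de_0-|\pi-x_j|)_+\cdot\min\{1,(2-2d_Q/\de_0)_+\}\]
vanishes on $\spt T\supset\spt U$, by \eqref{eq_by}. On the other hand $|T'(f\,d\pi)|\gtrsim\de_0^{n+1}$. This is impossible if $\M(W)$ and $\Fill(U+W-T')$ are both small.
\end{proof}

Nothing changes if $X$ and $Q$ vary with $j$, with uniform constants. So, as in \cite{HKS}, the equivalences hold for families, and the parameters in (1), (2) and (5)--(7) control one another.

\section{Examples}\label{sec_ex}

\subsection{Gluing spaces to a flat}
Let $X$ be obtained from $Q=\R^n$ by gluing compact geodesic spaces $Y_i$ along isometric copies of disjoint compact convex sets $A_i\subset\R^n$. By McShane's lemma there is a Lipschitz retraction $\pi:X\to Q$ with $\pi(Y_i)=A_i$. Composing it outside $Y_i$ with the projection to $A_i$ gives uniformly Lipschitz retractions $f_i:X\to Y_i$.

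\begin{lem}\label{lem_glue}
If the $Y_i$ satisfy \CI{k} or \SCI{k} uniformly, then so does $X$.
\end{lem}

\begin{proof}
A cycle $S$ at distance more than $\diam S$ from $Q$ lies in one $Y_i$. Otherwise write $S=\pi_\#S+\sum S_i$ with $S_i=S\on Y_i-\pi_\#(S\on Y_i)$. Since $S_i=f_{i\#}S-\pi_\#f_{i\#}S$, these are cycles. They have diameter $\lesssim\diam S$ and total mass $\lesssim\M(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C}\textup{(a)} and \textup{(b)}]
For (a), attach a small round $n$-sphere at one point. All cones are $\R^n$, so $Q$ is Morse. Condition (6) fails for $T=0$ and $T'$ the sphere, which has no filling.

For (b), attach an $n$-dimensional hemisphere along the boundary of each ball $B_{3r_ie_1}(r_i)$, where $r_i=2^{2^i}$, $i\ge1$. Lemma~\ref{lem_glue} applies with $Y_i$ the union of the ball and the hemisphere. Every cone is $\R^n$ with at most one hemisphere or half-space attached. This is an $n$-dimensional polyhedron, so $F$ has full support in both theories. The piece property fails in a cone with a hemisphere.
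\end{proof}

\subsection{Coning inequalities do not give the neck property}

\begin{prop}\label{prop_Y}
Let $n\ge4$ and $0<\eps<\frac12$. There is a compact geodesic space $Y$ which satisfies \CI{n} with a constant depending only on $n$, a geodesic segment $\gamma\subset Y$, and a $4$-chain $U_0$ in $N_3(\gamma)$, such that $\Fill(\D U_0)\gtrsim\log(1/\eps)\M(\D U_0)>0$.
\end{prop}

The lower bound comes from the orientation cocycle of the circle, as in the classical lower bounds for stable commutator length. The coning inequalities come from a flow which shrinks cycles while carrying them far away.

\begin{proof}
\emph{Construction.} Let $\mathcal T$ be the trivalent tree dual to the Farey tessellation, with edges of length $\eps$. Its complementary regions are indexed by the cyclically ordered set $\Xi=\mathbb Q\cup\{\infty\}$. Let $\mathcal T_\xi\subset\mathcal T$ be the line bounding the region $\xi$. Put $\ell=n\log(1/\eps)$ and $D=100e^\ell$. By residual finiteness, some finite index subgroup $G<\mathrm{PSL}_2(\Z)$ acts freely on $\mathcal T$ with a quotient $\Gamma$ whose essential loops are longer than $10D$. Let
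\[P=\{(x,\nu)\in\mathcal T\times\mathrm{Prob}(\Xi): d(x,\mathcal T_\xi)\le D\text{ whenever }\nu_\xi>0\}/G.\]
This is a compact polyhedron, and the projection $p:P\to\Gamma$ has convex fibers. It has a section $s$ which is linear on edges and takes a vertex to the uniform measure on the three adjacent regions. For the $\ell^1$-norm, $s$ is $1/\eps$-Lipschitz.

Let $B=[0,\ell]\times[0,1/\eps]$, with coordinates $(y,\theta)$. Define $Y$ as the length space obtained from $B\times[0,3]\times P$ with the length element
\[|dy|+e^y|d\theta|+|dt|+e^{-y}\big(\min\{1,3-t\}\,|dx|+\min\{t,1,3-t\}\,\|d\nu\|_1\big).\]
The levels $t\in[1,2]$ are copies of $\hat P=B\times P$. The level $t=0$ is $\hat\Gamma=B\times\Gamma$, and the level $t=3$ is $B$. So $Y$ is the double mapping cylinder of the projections $p:\hat P\to\hat\Gamma$ and $q:\hat P\to B$. For a chain $W$ in $\hat P$, let $[W]$ be the image of $[0,3]\times W$. Then
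\[\M([W])\lesssim\M(W),\qquad\D[W]=q_\#W-p_\#W-[\D W].\]
Let $\gamma=\{y=0,\ t=3\}$. It is a geodesic because $\theta$ is $1$-Lipschitz.

\emph{Small cycles.} Give $P$ the length element $\alpha|dx|+\beta\|d\nu\|_1$, and consider a ball of radius $r\le\alpha D/2$ about $(x,\nu)$. For a point $(x',\nu')$ of the ball, define $\nu''$ as follows. If $r\le\beta/2$, it is the normalization of $\min\{\nu,\nu'\}$. Otherwise it is a fixed Dirac measure $\de_\xi$ with $x\in\mathcal T_\xi$. Move $\nu'$ linearly to $\nu''$, then $x'$ to $x$, and then $\nu''$ to $\nu$. This stays in $P$ because the sets $N_D(\mathcal T_\xi)$ are convex. The contraction is $C$-Lipschitz in space and $Cr$-Lipschitz in time.

A ball in $Y$ of radius $r\le1/100$ has such a contraction too. If its center has $t\ge3-10r$, push it into $B$. If its center has $t\le10r$, push it into $\hat\Gamma$, where it lies over a tree. Otherwise contract $y$, $\theta$ and $t$, and use the previous paragraph. So the coning inequality holds for cycles of diameter at most $1/100$.

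\emph{Reduction to pairs.} Let $S$ be a $k$-cycle, $1\le k\le n$, of diameter $d>1/100$. Slice it at a suitable level $t\in(1,2)$ and push the two halves to $t=0$ and $t=3$. By a homology of mass $\lesssim\M(S)$ this turns $S$ into $\Omega+[W]-\Omega'$. Here $W$ is a $(k-1)$-cycle in $\hat P$, the chain $\Omega$ fills $p_\#W$ in $\hat\Gamma$, and $\Omega'$ fills $q_\#W$ in $B$. All three have mass $\lesssim\M(S)$ and lie over the image of $\spt S$ in $B$.

Define the \emph{cost} of the pair $(\Omega,W)$ as the infimum of $\M(U)+\M(V)$, over chains $V$ in $\hat P$ and $U$ in $\hat\Gamma$ with $\D V=W$ and $\D U=\Omega-p_\#V$. For such chains
\[\Omega+[W]-\Omega'=\D(U-[V])+(q_\#V-\Omega').\]
The last term is a $k$-cycle in the disk $B$, so it vanishes for $k\ge2$. In that case it suffices to bound the cost by $Cd\,\M(S)$. A homotopy in $B$ acts on pairs, and it changes the cost by at most the mass swept out.

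Let $y_1$ be the maximum of $y$ on $\spt S$ and put $y_0=\max\{0,y_1-2d\}$. Geodesics between points of $\spt S$ stay in $\{y\ge y_0\}$. So $\theta$ varies by at most $e^{-y_0}d$ on $\spt S$.

\emph{The case $k=1$.} By (F3), $\Omega$ is a sum of loops of length at most $1$ and of $\lesssim\M(\Omega)+\M(W)$ arcs of length at most $1$. Along each of them $x$ moves by at most $e^\ell$, so it lifts to $\hat P$ with constant $\nu$. The boundary of the lift differs from $W$ by a $0$-cycle with zero projection. Fill this by segments in the fibers of $p$, which have length at most $2$. We obtain $V$, lying over the same subset of $B$, with
\begin{equation}\label{eq_one}
\D V=W,\qquad p_\#V=\Omega,\qquad\M(V)\lesssim\M(\Omega)+\M(W).
\end{equation}
Fill $q_\#V-\Omega'$ by pushing it down to $y=y_0$ and contracting $\theta$. This takes mass $\lesssim d\,\M(S)$.

\emph{Two cheap kinds of pairs.} Let $k\ge2$. Suppose first that the pair lies over $\{y=\ell\}$ and $\Omega=0$. Then $p_\#W=0$. The fiberwise linear homotopy to the section $s$ gives a filling $V$ of $W$ with $p_\#V=0$ and $\M(V)\lesssim e^{-\ell}\eps^{1-k}\M(W)\le\M(W)$.

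Suppose next that the pair lies over one point of $B$. Move this point up to $y=\ell$. The masses decay exponentially, and at the end $\Omega=0$ because $\Gamma$ is a graph. So both kinds of pairs have cost $\lesssim\M(\Omega)+\M(W)$.

\emph{The case $k=2$.} Cut $B$ into rectangles of bounded size, first along levels of $y$ and then along levels of $\theta$. The slices of the pair are pairs with $k=1$, and we can make their total mass $\lesssim\M(S)$. At each cut, cap off $W$ by the chain given by \eqref{eq_one}. This writes the pair as a sum of pairs over the rectangles, of total mass $\lesssim\M(S)$. Contract each rectangle to a point. The cost is $\lesssim\M(S)$.

\emph{The case $k\ge3$.} Apply the homotopy $y\mapsto\max\{y,h\}$, with $h$ running up to $h_1=\min\{\ell,y_1+2d\}$. Where it moves points, it kills the $y$-direction, stretches the $\theta$-direction by $e^{h-y}$, and shrinks all other directions by the same factor. As $W$ and $\Omega$ have dimension at least $2$, its Jacobians on them are bounded. So it sweeps out mass $\lesssim d\,\M(S)$.

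If $h_1=\ell$, the image of $\Omega$ vanishes for dimension reasons, and we are done. Otherwise contract $\theta$ at the level $h_1$. The tracks have length at most $e^{h_1-y_0}d\le e^{4d}d$. The mass swept out involves only the Jacobian in the directions of $P$, which has been reduced by a factor of at least $e^{2(h_1-y_1)}=e^{4d}$. So this mass is $\lesssim d\,\M(S)$, and the pair now lies over one point. This proves \CI{n}.

\emph{The lower bound.} Let $\mathrm{or}(\xi,\eta,\zeta)\in\{0,\pm1\}$ be the cyclic orientation. On finitely supported vectors with sum zero put $b(u,v)=\sum\mathrm{or}(\infty,\eta,\zeta)u_\eta v_\zeta$. This form is alternating, and $|b(u,v)|\le\|u\|_1\|v\|_1$. The cocycle identity gives $b(\de_\eta-\de_\xi,\de_\zeta-\de_\xi)=\mathrm{or}(\xi,\eta,\zeta)$, so $b$ is $G$-invariant. Hence
\[\lambda=b(\nu-s(x),\,d\nu+ds)\]
is a piecewise polynomial $1$-form on $P$, with $|\lambda|\lesssim1/\eps$. Since $s$ factors through a graph, $d\lambda(v,v')=2b(d\nu(v),d\nu(v'))$. Thus $|d\lambda|\lesssim1$.

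Let $\Gamma$ have $N$ vertices. Over each vertex take the triangle $[\de_\xi,\de_\eta,\de_\zeta]$ of the adjacent regions, in positive order. Over each edge $e$ take the rectangle $e\times[\de_\xi,\de_\eta]$ of the two adjacent regions. These form an oriented surface $\Sigma\subset P$ with
\[\M(\Sigma)\lesssim N,\qquad\M(\D\Sigma)\lesssim\eps N,\qquad\int_\Sigma d\lambda=N.\]
Put $V_0=\{0\}\times[0,1/\eps]\times\Sigma$ and $U_0=[V_0]$. The chains $p_\#V_0$ and $q_\#V_0$ vanish for dimension reasons. So $\D U_0=-[\D V_0]$, which has mass $\lesssim N$.

Slicing any filling $U$ of $\D U_0$ at a suitable $t\in(1,2)$ gives a filling $V$ of $\D V_0$ in $\hat P$ with $\M(V)\lesssim\M(U)$. Put $h=\frac12\log(1/\eps)$ and $\psi=(1-y/h)_+\,\lambda\wedge d\theta$. At height $y$ we have $|\lambda|\lesssim e^y/\eps$, $|d\lambda|\lesssim e^{2y}$ and $|d\theta|=e^{-y}$. So $|d\psi|\lesssim1/(\eps h)+e^h\lesssim1/(\eps h)$. By Stokes' theorem,
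\[N/\eps=|V_0(d\psi)|=|V(d\psi)|\lesssim\M(U)/(\eps h).\]
Hence $\M(U)\gtrsim hN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C}\textup{(c)}]
Let $I$ be a large cube of dimension $n-4$, and let $Y'=Y\times I\times[0,4]$ carry the $\ell^2$-product metric. Contracting the last two factors shows that $Y'$ satisfies \CI{n} uniformly. Put $A'=\gamma\times I\times\{0\}$, $\tau=U_0\times I\times\{4\}$ and $\si=\D\tau$. Then $\tau$ lies in $N_6(A')\setminus N_3(A')$. Slicing a filling of $\si$ over the points of $I$ gives $\Fill(\si)\gtrsim|I|\Fill(\D U_0)$. If $I$ is large, it follows that $\Fill(\si)\gtrsim\log(1/\eps)\M(\si)$.

Take $\eps=\eps_i\to0$ and rescale the spaces $Y'_i$ so that their diameters decrease rapidly. Glue them to $Q=\R^n$ along disjoint copies of the boxes $A'_i$ in $\{1<|x|<2\}$. Glue in also all dilates of this configuration by powers of $2$. The resulting space $X$ is proper and is an asymptotic cone of itself. It satisfies \CI{n} by Lemma~\ref{lem_glue}. The retractions $f_i$ show that the lower bound for $\Fill(\si)$ persists in $X$. So (7) and (8) fail.

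The retraction $\pi$ maps $X\setminus Q$ to a null set. So if an $n$-chain misses a ball about a point of $Q$, then so does its projection. Hence there is no bypass, and $Q$ is Morse.
\end{proof}

\subsection{Singular homology does not detect Morse quasiflats}
The last example rests on a phenomenon which goes back to Griffiths: an infinite product of commutators need not vanish in singular homology.

\begin{proof}[Proof of Theorem~\ref{thm_C}\textup{(d)}]
The presentation complex of Higman's group is finite, aspherical and acyclic \cite{DV}. Join two copies by an annulus attached along essential loops. The result $\hat A$ is aspherical and has the homology of $S^2$. Removing an open disk from the annulus gives an acyclic complex $A$ with a boundary circle, and $A/\D A\cong\hat A$.

Tile the open upper half-plane by the boxes $v\times[r/2,r]$, where $v$ is a dyadic interval of length $r\in2^{\Z}$. In each box, replace the central square of side $r/10$ by a rescaled copy of $A$, which we call a handle. Add the boundary line $Q_1$, and let $X_1$ be the resulting proper geodesic space. There is a Lipschitz map $f$ from $X_1$ to the half-plane which sends each handle to its square with degree one. Put $X=X_1\times\R^{n-1}$ and $Q=Q_1\times\R^{n-1}$.

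Given a loop in $X_1$, replace each excursion into a handle by a boundary arc of comparable length. The differences are loops in handles, and they satisfy the quadratic isoperimetric inequality of $A$. The remaining loop has a filling in the half-plane which is constant on each removed square, and we replace the squares by the handles. So $X_1$ satisfies \EII{1}, and hence \SCI{1}. A $2$-cycle restricts on each handle to a multiple of the relative fundamental class, and $f$ maps it to zero, so it vanishes. There are no chains of higher dimension. Thus $X_1$ satisfies \SCI{k} for all $k$. So does $X$, by contracting the Euclidean factor.

The space $X$ is an asymptotic cone of itself. Let $V$ be the $2$-chain in $X_1$ over $[0,1]^2$. Then $\D(V\times[0,1]^{n-1})$ is an $n$-cycle with nonzero restriction to $Q$. So the piece property fails, and $Q$ is not Morse.

In any cone of $X_1$, each ball centered on the limit of $Q_1$ is similar to a ball in $X_1$ centered on $Q_1$. By excision and the K\"unneth formula, (10) therefore reduces to full support of $Q_1$ in $X_1$. Suppose that this fails at $q$. Then there is a singular $2$-chain $z$ such that $\D z$ is a nonzero multiple of a segment through $q$, plus a chain which misses $q$. The cycle $f(\D z)$ winds around all points just above $q$.

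Choose $N$ handles close to $q$, and collapse the rest of $X_1$ to a point. This maps $X_1$ to a wedge of $N$ copies of $\hat A$, which is aspherical. It takes $z$ to a class with nonzero component in each $H_2(\hat A)$. This class is carried by a finite complex $K$ built from the simplices of $z$, and $K$ does not depend on $N$. By the theorems of Kurosh and Grushko, the image of the fundamental group of each component of $K$ is a free product of a free group and boundedly many subgroups of conjugates of the factors. So the image of $H_2(K)$ lies in boundedly many of the summands $H_2(\hat A)$. For large $N$ this is a contradiction.
\end{proof}

\begin{thebibliography}{ACGH}
\bibitem[AK]{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000).
\bibitem[ACGH]{ACGH} G. Arzhantseva, C. Cashen, D. Gruber and D. Hume, \emph{Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction}, Doc. Math. 22 (2017).
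\bibitem[BWY]{BWY} G. Basso, S. Wenger and R. Young, \emph{Undistorted fillings in subsets of metric spaces}, Adv. Math. 423 (2023).
\bibitem[BDP]{BDP} P. Bonicatto, G. Del Nin and E. Pasqualetto, \emph{Decomposition of integral metric currents}, J. Funct. Anal. 282 (2022).
\bibitem[DMS]{DMS} C. Dru\c tu, S. Mozes and M. Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem[DV]{DV} E. Dyer and A. Vasquez, \emph{Some small aspherical spaces}, J. Austral. Math. Soc. 16 (1973).
\bibitem[Fed]{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[Fer]{Fer} S. Ferry, \emph{A stable converse to the Vietoris--Smale theorem with applications to shape theory}, Trans. Amer. Math. Soc. 261 (1980).
\bibitem[GL]{GL} T. Goldhirsch and U. Lang, \emph{Characterizations of higher rank hyperbolicity}, arXiv:2112.15565.
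\bibitem[HKS1]{HKS} J. Huang, B. Kleiner and S. Stadler, \emph{Morse quasiflats I}, arXiv:1911.04656.
\bibitem[HKS2]{HKS2} J. Huang, B. Kleiner and S. Stadler, \emph{Morse quasiflats II}, arXiv:2003.08912.
\bibitem[IW]{IW} T. Ikonen and S. Wenger, \emph{Ultralimits of Sobolev maps and stability of Dehn functions}, arXiv:2603.05246.
\bibitem[Mit]{Mit} A. Mitsuishi, \emph{The coincidence of the homologies of integral currents and of integral singular chains, of metric spaces}, Math. Z. 292 (2019).
\bibitem[St]{St} S. Stadler, \emph{Lipschitz chain approximation of integral currents in CAT(0) spaces}, arXiv:2611.37671.
\bibitem[W1]{W05} S. Wenger, \emph{Isoperimetric inequalities of Euclidean type in metric spaces}, Geom. Funct. Anal. 15 (2005).
\bibitem[W2]{W07} S. Wenger, \emph{Flat convergence for integral currents in metric spaces}, Calc. Var. Partial Differential Equations 28 (2007).
\bibitem[W3]{W11} S. Wenger, \emph{Compactness for manifolds and integral currents with bounded diameter and volume}, Calc. Var. Partial Differential Equations 40 (2011).
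\bibitem[W4]{Wnil} S. Wenger, \emph{Nilpotent groups without exactly polynomial Dehn function}, J. Topol. 4 (2011).
\end{thebibliography}

\end{document}
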